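\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\wPP}{\widetilde{\mathbb{P}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[A short proof of Mullet's criterion]{A short proof of Mullet's
criterion for K3-fibered Calabi-Yau hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mullet determined which toric weighted $\PP^3$-bundles over $\PP^1$
contain a quasi-smooth, well-formed anti-canonical hypersurface.  We give
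a short proof of his criterion in which intersection theory is replaced
by an inequality for the degrees of two coefficients.  The proof also
shows that one of his three conditions is redundant and that another can
be simplified.
\end{abstract}
\maketitle

\section{Introduction}
Reid's 95 families of weighted K3 hypersurfaces \cite{R} can be
recognized by looking at which monomials occur in their equations.  Reid
asked for a similarly explicit account of Calabi-Yau threefolds fibered
over $\PP^1$ by such surfaces.  Mullet answered the question for
anti-canonical hypersurfaces in toric weighted $\PP^3$-bundles.  His main
result, \cite[Theorem~8.5]{M}, decides from the weights and twists of the
bundle whether a quasi-smooth and well-formed hypersurface exists, and it
underlies his list of 3,723 families.

The difficult case is that of a surface in the anti-canonical base locus.
Mullet identifies the surface with a Hirzebruch surface, follows two
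divisors through the identification, and computes their intersection
number.  He also relies on Iano-Fletcher's quasi-smoothness criterion
\cite{IF} for the fibers.  In this paper we prove the whole theorem with
neither tool.  We observe instead that the product of two anti-canonical
monomials, divided by the product of the variables, again has
anti-canonical degree.  Along a surface in the base locus this leaves
just three possibilities for the equation, and each is settled by
inspection.  Besides homogeneous coordinates we use only Bertini's
theorem, generic smoothness, properness, and the principal ideal theorem.

The paper is arranged as follows.  Section~\ref{S:conv} introduces the
bundles and their coordinates.  Section~\ref{S:linsys} describes the
anti-canonical system and records the observation above as
Lemma~\ref{L:key}.  Section~\ref{S:wf} disposes of well-formedness.  In
Section~\ref{S:main} we prove Mullet's result, Theorem~\ref{T:main}, and
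deduce a simpler criterion.  Section~\ref{S:final} comments on a sign and
an exponent in the original statement, and the appendix has examples.

The reduction to the partial derivatives along the base locus, the
standard Lemma~\ref{L:std}, and the divisibility argument for
well-formedness are all in \cite{M}; we include their short proofs.
Mullet credits unpublished work of Kobayashi for the unweighted case.
Mboya and Szendr\H{o}i \cite{MS} examine the same partial derivatives for
fibers of low degree, allowing isolated singularities.  Artebani,
Comparin and Guilbot \cite{ACG} give a quasi-smoothness criterion for
monomial linear systems on any toric variety.  It is expressed through
Newton polytopes, rests on a theorem of Khovanskii, and is not used here.
Finally, in Batyrev's description of anti-canonical monomials as lattice
points \cite{B}, the operation in Lemma~\ref{L:key} is simply addition.

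\section{Conventions and notation}\label{S:conv}
The ground field is $\CC$, and exponents of monomials are nonnegative
integers.  Fix positive integers $a_0,\dots,a_3$, any three of which have
greatest common divisor $1$, and arbitrary integers $d_0,\dots,d_3$.  (The
normalization of the $d_i$ made in \cite{M} will not be needed.)  Let
$\wPP=\wPP(\E)$ be $\Proj$ of the symmetric algebra of
$\E=\bigoplus_i\Oh_{\PP^1}(d_i)$, with the $i$-th summand placed in degree
$a_i$.

Let $(\CC^*)^2$ act on $U=(\CC^4\setminus 0)\times(\CC^2\setminus 0)$,
with coordinates $X=(X_0,\dots,X_3)$ and $S=(S_0,S_1)$, through the
grading
\[
    \deg X_i=(a_i,-d_i),\qquad \deg S_r=(0,1).
\]
Over $S_r\neq0$ the quotient is $\mathbb{A}^1\times\PP(a_0,\dots,a_3)$,
with fiber coordinates $S_r^{d_i}X_i$.  These two charts are glued by the
transition functions of the $\Oh_{\PP^1}(d_i)$, so the quotient is $\wPP$.
By the assumption on the weights, the action is free outside codimension
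two.  Thus this is the usual homogeneous coordinate presentation of the
toric variety $\wPP$ \cite{C}: effective Weil divisors are given by
bihomogeneous polynomials, and linear equivalence means equality of
bidegrees.  The toric boundary $X_0X_1X_2X_3S_0S_1=0$ is an
anti-canonical divisor \cite[\S4.3]{F}.

\begin{definition}
A hypersurface $Y=\{F=0\}$ in $\wPP$ is \emph{quasi-smooth along} a subset
$Z\subseteq\wPP$ if $F$ and its first partial derivatives have no common
zero in the preimage of $Z$ in $U$.  It is \emph{quasi-smooth} if this
holds for $Z=\wPP$.  We apply these terms to $F$ as well, and likewise on
$\PP(a_0,\dots,a_3)$, with $\CC^4\setminus0$ in place of $U$.  We call
$Y$ \emph{well-formed} if it meets the singular locus of $\wPP$ in
codimension at least two in $Y$.
\end{definition}

We write $C_i\subset\wPP$ for the curve on which $X_k=0$ for all
$k\neq i$, and $\Sigma_{ij}$ for the surface on which $X_k=0$ for all
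$k\neq i,j$.

\section{Linear systems}\label{S:linsys}
For a monomial $M=X_0^{m_0}\cdots X_3^{m_3}$ put
\[
    \eta(M)=2+\sum_i d_i(m_i-1).
\]
Let $V_L$ be the span of the monomials $M$ with
$\sum a_im_i=\sum a_i$ and $\eta(M)\geq0$.  Comparing bidegrees, we see
that the members of $|-K_{\wPP}|$ have the equations
\begin{equation}\label{E:F}
    F=\sum_{M\in V_L}\phi_M(S)\,M,
\end{equation}
where $M$ runs over monomials and $\phi_M$ is any binary form of degree
$\eta(M)$.  Hence $V_L$ is the space of equations of the linear system
$L$ that $|-K_{\wPP}|$ cuts on a fiber.  It contains $X_0X_1X_2X_3$, for
which $\eta=2$.

\begin{lemma}\label{L:std}
Let $F$ range over the polynomials \eqref{E:F}.
\begin{enumerate}
\item[(i)] The general $F$ is quasi-smooth away from the common zeros of
the monomials in $V_L$.
\item[(ii)] If some $F$ is quasi-smooth along a closed set $Z$, then so is
the general $F$.
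\item[(iii)] If some $F$ is quasi-smooth, then so is the general member of
$L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Bertini's theorem on the smooth variety $U$.  For (ii), the
pairs $(F,P)$ with $P\in Z$ and $F$ not quasi-smooth at $P$ form a closed
set.  Its projection to the space of polynomials is closed because $Z$ is
complete.  For (iii), apply generic smoothness
\cite[Corollary~III.10.7]{H} to the projection of $\{F=0\}\subset U$ to
the $S$-plane.  It shows that $F(X,s)$ is a quasi-smooth member of $L$ for
general $s$, and the argument for (ii) applies equally to $L$.
\end{proof}

In the next two lemmas $\{i,j,k,l\}=\{0,1,2,3\}$.

\begin{lemma}\label{L:step}
If $V_L$ contains a monomial $N=X_i^pX_j^qX_k$, then $\gcd(a_i,a_j)=1$.
If it also contains $N'=X_i^{p'}X_j^{q'}X_k$, then $a_j$ divides $p-p'$
and
\[
    \eta(N)-\eta(N')=\frac{p-p'}{a_j}\,(a_jd_i-a_id_j).
\]
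\end{lemma}

\begin{proof}
We have $a_l=(p-1)a_i+(q-1)a_j$, so
$\gcd(a_i,a_j)=\gcd(a_i,a_j,a_l)=1$.  The rest follows from
$(p-p')a_i+(q-q')a_j=0$.
\end{proof}

\begin{lemma}\label{L:key}
Suppose that $V_L$ contains no monomial in $X_i$ and $X_j$ alone.  If
$N_1=X_i^{p_1}X_j^{q_1}X_k$ and $N_2=X_i^{p_2}X_j^{q_2}X_l$ lie in $V_L$
and $X_iX_j$ divides $N_1N_2$, then
\[
    \eta(N_1)+\eta(N_2)\leq1.
\]
\end{lemma}

\begin{proof}
The quotient $M=N_1N_2/(X_0X_1X_2X_3)$ is a monomial in $X_i$ and $X_j$ of
weight $a_0+\dots+a_3$.  It is not in $V_L$, so
$\eta(N_1)+\eta(N_2)-2=\eta(M)<0$.
\end{proof}

\section{Well-formedness}\label{S:wf}

\begin{proposition}\label{P:wf}
Every quasi-smooth member of $|-K_{\wPP}|$ is well-formed.
\end{proposition}

\begin{proof}
A point of $\wPP$ is nonsingular if the weights of its nonzero
$X$-coordinates have no common factor, since the action is free there.
So the singular locus lies in the union of the curves $C_i$ and of the
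surfaces $\Sigma_{ij}$ with $\gcd(a_i,a_j)>1$.  If a quasi-smooth member
contains $\Sigma_{ij}$, then some $\partial F/\partial X_k$ with
$k\neq i,j$ is not identically zero on $\Sigma_{ij}$.  Then $V_L$ contains
a monomial $X_i^pX_j^qX_k$, and $\gcd(a_i,a_j)=1$ by Lemma~\ref{L:step}.
\end{proof}

\section{Quasi-smooth anti-canonical hypersurfaces}\label{S:main}

We can now prove \cite[Theorem~8.5]{M}.  The last sentence of the
statement is an addition.

\begin{theorem}\label{T:main}
The system $|-K_{\wPP}|$ has a well-formed quasi-smooth member exactly
when the following three conditions are met.
\begin{enumerate}
\item A general member of $L$ is quasi-smooth.
\item For each $i$, the space $V_L$ contains
  \begin{enumerate}
  \item a power of $X_i$, or
  \item a monomial $X_jX_i^p$ with $j\neq i$ and $\eta=0$, or
  \item monomials $X_{j_1}X_i^{p_1}$ and $X_{j_2}X_i^{p_2}$, with
  $i,j_1,j_2$ distinct, both having $\eta>0$.
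  \end{enumerate}
\item For each pair $i<j$, the space $V_L$ contains
  \begin{enumerate}
  \item a monomial $X_i^pX_j^q$, or
  \item monomials $N_r=X_i^{p_r}X_j^{q_r}X_{e_r}$ for $r=1,2$, with
  $e_1\neq e_2$, such that
  \begin{multline}\label{E:num}
    (P_1+Q_1)\,\eta(N_2)+(P_2+Q_2)\,\eta(N_1)\\
    +(P_1P_2+Q_1Q_2)(a_id_j-a_jd_i)=0,
  \end{multline}
  where $P_r=\lceil p_r/a_j\rceil$ and $Q_r=\lceil q_r/a_i\rceil$.
  \end{enumerate}
\end{enumerate}
Moreover, conditions \textup{(2)} and \textup{(3)} imply condition
\textup{(1)}.
\end{theorem}

\begin{proof}
Let $F$ be general.  By Lemma~\ref{L:std}(ii), (iii) and
Proposition~\ref{P:wf}, it suffices to show that $F$ is quasi-smooth if
and only if (2) and (3) hold.

\medskip\noindent
\emph{Step 1: $F$ is quasi-smooth along $C_i$ if and only if \textup{(2)}
holds for $i$.}
If (2a) holds, Lemma~\ref{L:std}(i) applies.  Otherwise $F$ vanishes on
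$C_i$.  Its only derivatives not identically zero there are
$\partial F/\partial X_j=\phi_MX_i^p$, one for each monomial
$M=X_jX_i^p$ in $V_L$.  A collection of general binary forms has no common
zero on $\PP^1$ precisely when it contains a constant or two forms of
positive degree.  These alternatives are (2b) and (2c).

\medskip\noindent
\emph{Step 2: assuming \textup{(2)}, $F$ is quasi-smooth along
$\Sigma_{ij}$ if and only if \textup{(3)} holds for $i,j$.}
If (3a) holds, then Step~1 covers $C_i\cup C_j$ and Lemma~\ref{L:std}(i)
covers the rest of $\Sigma_{ij}$.  So suppose that (3a) fails.

Write $x=X_i$ and $y=X_j$, call the other two fiber coordinates $z_1$ and
$z_2$, and let $\M_r$ be the set of monomials $x^py^qz_r$ in $V_L$.  By
weight, each of these involves $x$ or $y$.  We have
\[
    F\equiv z_1G_1(x,y,S)+z_2G_2(x,y,S) \pmod{(z_1,z_2)^2},
\]
where $z_rG_r=\sum_{M\in\M_r}\phi_MM$.  Thus $F$ is quasi-smooth along
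$\Sigma_{ij}$ if and only if
\begin{equation}\label{E:star}
    G_1=G_2=0\ \text{ has no solution with $(x,y)\neq0$ and $S\neq0$.}
\end{equation}
Since (3a) fails, a pair as in (3b) consists of one monomial from each
$\M_r$.  For the same reason (2a) fails for $i$ and $j$, and the monomials
that (2) provides for $i$ and $j$ lie in $\M_1\cup\M_2$.

If one $\M_r$ is empty, then (3b) fails.  So does \eqref{E:star}, because
a single weighted form of positive degree in $x,y$ has a nontrivial zero.
We therefore assume that both sets are nonempty.

Put $\delta=a_jd_i-a_id_j$, and for $N_1\in\M_1$ and $N_2\in\M_2$ let
\begin{equation}\label{E:E}
    E=(P_1+Q_1)\,\eta(N_2)+(P_2+Q_2)\,\eta(N_1)
      \pm P_1P_2\,\delta\pm Q_1Q_2\,\delta.
\end{equation}
We show, for each of the four choices of signs, that \eqref{E:star} holds
if and only if $E=0$ for some pair $N_1,N_2$.  Two minus signs give
\eqref{E:num}.  This claim is symmetric in $z_1,z_2$, and also in $x,y$,
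so we may assume $\delta\geq0$.

\smallskip
\emph{Case A: $\delta=0$.}
By Lemma~\ref{L:step}, $\eta$ has a constant value $\eta_r\geq0$ on
$\M_r$, and $E=0$ means $\eta_1=\eta_2=0$.  By (2), the set
$\M_1\cup\M_2$ contains a monomial $M_x$ free of $y$ and a monomial $M_y$
free of $x$.  Some pair satisfies $xy\mid N_1N_2$: take $M_x$ and $M_y$ if
they lie in different sets, and otherwise pair any monomial of the other
set with a suitable one of them.  By Lemma~\ref{L:key} we may thus assume
$\eta_1=0$.  Then $G_1$ is independent of $S$ and has a finite, nonempty
set of zeros in $\PP(a_i,a_j)$.

If $\eta_2>0$, then at any of these zeros $G_2$ vanishes for some
$S\neq0$, and \eqref{E:star} fails.  If $\eta_2=0$, then $G_2$ is also
independent of $S$.  Being general, it avoids the zeros of $G_1$ with
$xy\neq0$, while $M_x$ and $M_y$ exclude common zeros with $xy=0$.  So
\eqref{E:star} holds.

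\smallskip
\emph{Case B: $\delta>0$ and \textup{(2b)} holds for $i$.}
Say $N_1=x^pz_1$ has $\eta=0$.  By Lemma~\ref{L:step}, lowering the
exponent of $x$ lowers $\eta$, so $\M_1=\{N_1\}$.  Condition (2) for $j$
can then be met only by a monomial $N_2=y^qz_2$ with $\eta=0$.  For this
pair every term of $E$ vanishes.  Also $G_1=cx^p$ and
$G_2(0,y,S)=c'y^q$ with nonzero constants $c,c'$, so \eqref{E:star} holds.

\smallskip
\emph{Case C: $\delta>0$ and \textup{(2c)} holds for $i$.}
We show that \eqref{E:star} fails and that $E$ never vanishes.  Each
$\M_r$ contains a unique monomial free of $y$, and that monomial has
$\eta>0$.  Pairing it with the elements of the other set in
Lemma~\ref{L:key}, we find that
\begin{equation}\label{E:dich}
    \eta(N)=0\iff y\mid N\qquad\text{for all }N\in\M_1\cup\M_2.
\end{equation}
By (2) for $j$, we may assume that $\M_1$ contains a monomial $y^qz_1$.

By \eqref{E:dich}, the two polynomials $G_r(1,y,S)$ vanish at the origin
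of $\CC^3$.  Hence they have infinitely many common zeros, by the
principal ideal theorem.  Only finitely many have $S=0$, because $y^q$
occurs in $G_1(1,y,0)$.  So \eqref{E:star} fails.

Now take any pair $N_1,N_2$.  By \eqref{E:dich}, exactly one of
$\eta(N_r)$ and $Q_r$ is zero for each $r$.  Comparing $N_1$ with
$y^qz_1$ in Lemma~\ref{L:step} gives $\eta(N_1)=P_1\delta$.  So exactly
one of $P_1$ and $Q_1$ is zero, and
\[
E=\begin{cases}
  Q_1\bigl(\eta(N_2)\pm Q_2\delta\bigr)\neq0 & \text{if }P_1=0,\\[2pt]
  P_1\bigl(\eta(N_2)+Q_2\delta+(P_2\pm P_2)\delta\bigr)>0
     & \text{if }Q_1=0.
\end{cases}
\]
This completes Step~2.

\medskip\noindent
\emph{Step 3: conclusion.}
If $F$ is quasi-smooth, Steps 1 and 2 give (2) and (3).  Conversely, if
(2) and (3) hold, then $F$ is quasi-smooth along every $\Sigma_{ij}$.  At
a point outside these surfaces there is an index $l$ such that $X_k\neq0$
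for all $k\neq l$.  Condition (3), applied to a pair $i,j\neq l$, gives a
monomial of $V_L$ free of $X_l$.  This monomial is nonzero at the point,
so Lemma~\ref{L:std}(i) applies.
\end{proof}

\begin{corollary}\label{C:main}
The general member of $|-K_{\wPP}|$ is quasi-smooth and well-formed if and
only if \textup{(2)} and \textup{(3)} hold.  This remains true when
\eqref{E:num} is replaced by the following requirement:
$\eta(N_1)=\eta(N_2)=0$, and either $a_id_j=a_jd_i$ or $N_1$ and $N_2$ are
coprime.
\end{corollary}

\begin{proof}
The first statement was just proved.  The new requirement makes every term
of \eqref{E:num} vanish.  Conversely, if the general member is
quasi-smooth and (3a) fails, we are in Case~A with $\eta_1=\eta_2=0$ or in
Case~B, and each supplies such a pair.
\end{proof}

This contains \cite[Corollary~8.6]{M}.  The extra condition there, that
for each $l$ some monomial of $V_L$ be free of $X_l$, follows from (3) by
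Step~3.

\section{Final remarks}\label{S:final}
Equation \eqref{E:num} is the one printed in \cite{M}, where it is
presented as the vanishing of an intersection number.  If one expands the
product of the two divisor classes displayed there, however, the last term
comes out as $(P_1P_2-Q_1Q_2)(a_id_j-a_jd_i)$.  The intersection number
alone therefore does not yield the printed statement.  Since the signs in
\eqref{E:E} were arbitrary, our proof shows that the theorem is true in
both forms.

In \cite{M} one letter denotes both exponents in (2c), although the proof
given there allows them to differ.  They must be allowed to.  For
$a=(1,2,3,4)$ and $d=(1,0,1,0)$ we have $\eta=m_0+m_2$, and the monomials
\[
    X_0^{10},\quad X_1^5,\quad X_1X_3^2,\quad X_0X_2^3,\quad X_3X_2^2
\]
verify (2) and (3).  Only the last two are available in (2) for $i=2$.

\appendix
\section{Examples of the three cases}
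In each row below, condition (2) holds and $x,y$ is the only pair for
which (3a) fails.  The last column says whether the general anti-canonical
hypersurface is quasi-smooth.
\[
\begin{array}{ccccc}
(a_0,\dots,a_3) & (d_0,\dots,d_3) & (x,y) & \text{case}
   & \text{quasi-smooth}\\ \hline
(1,1,1,1) & (0,0,2,2) & (X_0,X_1) & \text{A},\ \eta_1=\eta_2=0
   & \text{yes}\\
(1,1,1,1) & (0,0,1,2) & (X_0,X_1) & \text{A},\ \eta_1=0,\ \eta_2=1
   & \text{no}\\
(1,1,2,3) & (3,2,1,1) & (X_2,X_3) & \text{B} & \text{yes}\\
(1,1,2,3) & (2,2,1,1) & (X_2,X_3) & \text{C} & \text{no}
\end{array}
\]
These outcomes agree with the list in \cite[Appendix~A]{M}.  The second
row is the family with three nodes of \cite[Theorem~3.1]{MS}.

\end{document}
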